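\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}

\begin{document}

\title{Mott phase of lattice bosons without cluster expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small
We give a short proof of the theorem of Fern\'andez, Fr\"ohlich and Ueltschi on the
Mott phase of the Bose-Hubbard model with at most two bosons per site. One induction and
one geometric series show that the partition function has no complex zeros nearby.
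Analyticity of the pressure and the bound on the density both follow from this fact.
}

\vspace{2mm}

\noindent
{\footnotesize\it 2020 Math.\ Subj.\ Class.: 82B10, 82B20, 82B26}
\end{quote}

\section{Introduction}
\label{secintro}

Bosons that hop on a lattice and repel one another on each site are described by the
Bose-Hubbard model \cite{FWGF}. When the hopping is weak and the temperature is low, the
density locks onto an integer over a whole interval of chemical potentials. This is the
Mott insulator. It has been observed in optical lattices \cite{GMEHB}, and its boundary has
been computed by formal perturbation theory \cite{FM}.

General results on quantum perturbations of classical systems \cite{BKU,DFF} give rigorous
access to the Mott phase well away from its boundary. Fern\'andez, Fr\"ohlich and Ueltschi
\cite{FFU} went further for the model with at most two bosons per site. They proved that
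the phase with unit density extends up to the predicted critical line, with an error of
second order in the hopping. The purpose of this article is to prove their theorem by
simpler means.

Here is the setting. Given a finite cube $\Lambda\subset\bbZ^d$, the Hilbert space has an
orthonormal basis labelled by the occupation numbers $n\in\{0,1,2\}^\Lambda$. The operator
$c_x$ acts at the site $x$ by $c|0\rangle=0$, $c|1\rangle=|0\rangle$,
$c|2\rangle=\sqrt2\,|1\rangle$. With $n_x=c_x^\dagger c_x$ and $N=\sum_x n_x$, the
Hamiltonian and the partition function are
\begin{equation}
H=-t\sum_{\substack{x,y\in\Lambda\\ |x-y|=1}} c_x^\dagger c_y
+\tfrac12 U\sum_{x\in\Lambda} n_x(n_x-1),
\qquad
Z_\Lambda(\beta,\mu)=\Tr\e{-\beta(H-\mu N)},
\end{equation}
where $t,U>0$. The pressure and the density are
\begin{equation}
p(\beta,\mu)=\lim_{\Lambda\nearrow\bbZ^d}\frac1{|\Lambda|}\log Z_\Lambda(\beta,\mu),
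\qquad
\rho(\beta,\mu)=\frac1\beta\,\frac{\partial p}{\partial\mu}(\beta,\mu).
\end{equation}
The limit exists for all real $\beta>0$ and $\mu$, as it does for every
translation-invariant quantum spin system of finite range \cite{Rue}.

Throughout, we write $J=2dt$. To first order in $t$, a hole in the configuration
$n\equiv1$ costs the energy $\mu-J$, and an extra boson costs $U-\mu-2J$. The Mott phase is
therefore expected for $J\lesssim\mu\lesssim U-2J$.

\begin{theorem}[Mott phase with unit density]\hfill
\label{thmmain}

\noindent
Suppose that
\begin{equation}
\label{hyp}
J<\frac U{32}
\qquad\text{and}\qquad
J+128\,\frac{J^2}U<\mu<U-2J-128\,\frac{J^2}U .
\end{equation}
There are numbers $\beta_0$ and $a>0$, depending only on $d,t,\mu,U$, such that for every
$\beta>\beta_0$,
\begin{itemize}
\item[(a)] $p$ is jointly real analytic in a neighborhood of $(\beta,\mu)$;
\item[(b)] $|\rho(\beta,\mu)-1|<\e{-a\beta}$.
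\end{itemize}
\end{theorem}

This contains Theorem 1.2 of \cite{FFU}, which has the same conclusions under the
hypotheses $0<\mu<\frac U4$ and $t<\frac\mu{2d}-C\frac{t^2}U$, with $C=2^{11}d$. In fact
$C=2^9d$ is enough. These hypotheses then read $J+256J^2/U<\mu<U/4$. They force $J<U/32$,
hence $U-2J-128J^2/U>U/4$, and \eqref{hyp} follows. Theorem \ref{thmmain} also reaches the
upper boundary of the phase, for which a result was announced without proof in \cite{FFU}.

The proof in \cite{FFU} starts from a gas of space-time loops. It verifies the
Koteck\'y-Preiss criterion \cite{KP} and invokes a cluster expansion for a continuum of
polymers \cite{Uel}. The delicate loops are those with negative winding number, and they
are resummed into trajectories with long-range hopping. The density is obtained by
differentiating the cluster expansion.

We keep the loops, in discrete time, and dispense with the other steps. Section
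\ref{secloops} shows that the partition function does not vanish for complex parameters,
by deleting space-time vertices one at a time. All sums over loops are bounded by the same
geometric series, whatever the winding number. Its ratio is essentially
$J(\frac1\mu+\frac2{U-\mu})$, which equals 1 on the mean-field phase boundary of
\cite{FWGF}. The series is thus already sharp to first order, and no resummation is needed.
In Section \ref{secproof} we deduce (a) from Vitali's theorem, and (b) by counting the roots
of a polynomial.

These tools have a history. The induction is a variant of Dobrushin's \cite{Dob}, in the
form that Bissacot, Fern\'andez and Procacci \cite{BFP} used to prove the criterion of
Gruber and Kunz \cite{GK}. There each vertex has a fixed price, which would be too
expensive when the time step is small. We charge much less for a vertex that lies just below
a deleted one. The total price of a loop is then linear in its length and in its number of
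jumps, like the Koteck\'y-Preiss function of \cite{FFU}. That paper also uses the
observation that non-winding loops pay the energy $U/2$ per unit length. Winding loops
were used to prove a Mott gap in \cite{ALSSY}, and recently by Grover \cite{Gro} for the
fermionic Hubbard model. Grover bounds them by unconstrained walks with exponentially
tilted weights, and our geometric series is a close relative of his transfer matrix. His
argument controls the charge at real parameters and does not address analyticity. Finally,
the passage from zeros to thermodynamic functions is due to Yang and Lee \cite{YL}.

\section{Loop representation and absence of zeros}
\label{secloops}

Let $P^k_x$ be the projection onto $n_x=k$. For complex numbers $t',\mu',\nu'$, set
\begin{equation}
K(t',\mu',\nu')=V-t'\sum_{|x-y|=1}c_x^\dagger c_y,
\qquad
V=\sum_{x\in\Lambda}\bigl(\mu'P^0_x+\nu'P^2_x\bigr).
\end{equation}
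This operator is linear in its three arguments, and
\begin{equation}
\label{HK}
H-\mu N=K(t,\mu,U-\mu)-\mu|\Lambda|.
\end{equation}
Take an integer $M\geq3$, let $\eps=\beta/M$, and define
\begin{equation}
T=\e{-\eps V}\sum_D\prod_{(x,y)\in D}\eps t'c_x^\dagger c_y ,
\end{equation}
where $D$ runs over all sets of mutually disjoint ordered pairs of neighbors, including the
empty set. For fixed $\Lambda$ we have $T=1-\eps K+O(\eps^2)$, so that
\begin{equation}
\label{trotter}
\Tr\e{-\beta K}=\lim_{M\to\infty}\Tr T^M .
\end{equation}

Consider the graph $\Lambda\times\bbZ_M$, with the periodic time direction drawn
vertically. A {\it loop} is an oriented simple cycle in this graph (of length at least 3)
with no two consecutive horizontal steps. Its horizontal steps are called {\it jumps}, and
$j(\gamma)$ is their number. A loop without jumps is a vertical circle. Any other loop has
$j(\gamma)\geq2$, and the jumps cut it into $j(\gamma)$ vertical {\it segments}. Let
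$j_2(\gamma)$ be the number of upward segments, with $j_2=0$ for circles. Let
$\ell_0(\gamma)$ and $\ell_2(\gamma)$ be $\eps$ times the numbers of downward and of upward
steps. For $S\subset\Lambda\times\bbZ_M$ we define
\begin{equation}
\Xi(S)=\sum_\Gamma\prod_{\gamma\in\Gamma}w(\gamma),
\qquad
w(\gamma)=(\eps t')^{j(\gamma)}\,2^{j_2(\gamma)}\,
\e{-\mu'\ell_0(\gamma)-\nu'\ell_2(\gamma)}.
\end{equation}
The sum is over all families $\Gamma$ of vertex-disjoint loops inside $S$; the empty family
contributes 1. Then
\begin{equation}
\label{looprep}
\Tr T^M=\Xi(\Lambda\times\bbZ_M).
\end{equation}

To see this, expand the trace in the basis of occupation numbers. A nonzero term consists
of a set $D_k$ for each time $k$, and an occupation number on each vertical edge. Orient a
vertical edge downwards if it carries 0 and upwards if it carries 2, and leave it blank if
it carries 1. For $(x,y)\in D_k$, draw an arrow from $(y,k)$ to $(x,k)$. At the head of this
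arrow the occupation changes as $0\to1$ or $1\to2$, so one vertical edge is blank and the
other points away from the vertex. At the tail it changes as $1\to0$ or $2\to1$, so one
vertical edge is blank and the other points to the vertex. At all other vertices the
occupation does not change. The arrows therefore form vertex-disjoint loops, and every such
family comes from exactly one term. The matrix elements of $c$ and $c^\dagger$ are $\sqrt2$
at the two ends of an upward segment, and 1 at the ends of a downward one. This gives
\eqref{looprep}.

\begin{proposition}
\label{propzeros}
Suppose that $t,\mu,U$ satisfy \eqref{hyp}. There is a number $\beta_0$ such that, for all
$\beta>\beta_0$ and all $\Lambda$, we have $\Tr\e{-\beta K(t',\mu',\nu')}\neq0$ whenever
\begin{equation}
\label{domain}
|t'|\leq t,\qquad \Re\mu'\geq\mu,\qquad \Re\nu'\geq U-\mu .
\end{equation}
\end{proposition}

We need two estimates on sums over loops. Put
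\begin{equation}
\eta=J/U<\tfrac1{32},\qquad \lambda=1+4\eta,\qquad \kappa=80\eta J .
\end{equation}
For $m_0,m_2>0$, introduce the positive weights
\begin{equation}
W_{m_0,m_2}(\gamma)=(\lambda\eps t)^{j(\gamma)}\,2^{j_2(\gamma)}\,
\e{-m_0\ell_0(\gamma)-m_2\ell_2(\gamma)},
\end{equation}
and abbreviate $W=W_{\mu-\kappa,\,U-\mu-\kappa}$. In the domain \eqref{domain},
\begin{equation}
\label{majorant}
|w(\gamma)|\,\lambda^{j(\gamma)}\,\e{\kappa(\ell_0(\gamma)+\ell_2(\gamma))}\leq W(\gamma).
\end{equation}
We say that $\gamma$ {\it jumps at} the vertex $v$ if one of its jumps starts or ends there.

\begin{lemma}
\label{lemloops}
Suppose that $t,\mu,U$ satisfy \eqref{hyp}. There are numbers $\beta_0$ and $\eps_0>0$ such
that, for $\beta>\beta_0$, $\eps<\eps_0$, all $\Lambda$, and every vertex $v$,
\begin{itemize}
\item[(a)] $\sum_{\gamma\ni v}W(\gamma)\leq1-\lambda^{-1}$;
\item[(b)] $\sum_{\gamma\text{ jumps at }v}W(\gamma)\leq1-\e{-\eps\kappa}$.
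\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{propzeros}]
Let $\beta$ and $\eps$ be as in the lemma, and write $v^+$ for the vertex just above $v$. We
show by induction on $|S|$ that, for every $v\in S$,
\begin{equation}
\label{induction}
|\Xi(S\setminus\{v\})|\leq
\begin{cases}
\lambda\,|\Xi(S)| & \text{in all cases,}\\
\e{\eps\kappa}\,|\Xi(S)| & \text{if } v^+\notin S.
\end{cases}
\end{equation}
Assume this for all sets smaller than $S$. At most one loop of a family contains $v$, so
\begin{equation}
\label{recursion}
\Xi(S)=\Xi(S\setminus\{v\})+\sum_{\gamma:\,v\in\gamma\subset S}w(\gamma)\,
\Xi(S\setminus\gamma).
\end{equation}
Pass from $S\setminus\{v\}$ to $S\setminus\gamma$ by deleting the remaining vertices of
$\gamma$ one by one, going through each segment from top to bottom. By the induction
hypothesis, the top vertex of a segment costs at most a factor $\lambda$, and every other
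vertex at most $\e{\eps\kappa}$. If $\gamma$ is a circle we go down from $v$, and no factor
$\lambda$ occurs. In both cases \eqref{majorant} gives
$|w(\gamma)\,\Xi(S\setminus\gamma)|\leq W(\gamma)\,|\Xi(S\setminus\{v\})|$. By
\eqref{recursion},
\begin{equation}
|\Xi(S)|\geq\Bigl(1-\sum_{\gamma:\,v\in\gamma\subset S}W(\gamma)\Bigr)\,
|\Xi(S\setminus\{v\})|.
\end{equation}
The first line of \eqref{induction} now follows from Lemma \ref{lemloops} (a). If
$v^+\notin S$, a loop in $S$ that contains $v$ must jump at $v$, and the second line follows
from Lemma \ref{lemloops} (b).

Finally, delete all of $\Lambda\times\bbZ_M$, going down one column after another. Since
$\Xi(\emptyset)=1$, we get
$|\Xi(\Lambda\times\bbZ_M)|\geq(\lambda\e{\beta\kappa})^{-|\Lambda|}$. This bound does not
depend on $M$, so by \eqref{trotter} and \eqref{looprep} it holds for $|\Tr\e{-\beta K}|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemloops}]
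{\it The geometric series.} Let $m_0,m_2>0$ and $q$ be any numbers with
\begin{equation}
\label{condq}
\lambda J\Bigl(\frac1{m_0}+\frac2{m_2}+3\eps\Bigr)\leq q<1 .
\end{equation}
We claim that
\begin{equation}
\label{geometric}
\sum_{\gamma\ni v,\ j(\gamma)>0}W_{m_0,m_2}(\gamma)\leq\frac{q^2}{1-q},
\qquad
\sum_{\gamma\text{ jumps at }v}W_{m_0,m_2}(\gamma)\leq6\lambda\eps J\,\frac q{1-q}.
\end{equation}
A {\it move} consists of a choice of vertical direction, $k\geq0$ steps in that direction,
and one jump. Give it the weight $\lambda\eps t\,\e{-\eps m_0k}$ if the direction is down,
and $2\lambda\eps t\,\e{-\eps m_2k}$ if it is up. There are at most $2d$ choices for the
jump, and $\sum_{k\geq0}\e{-sk}\leq1+1/s$ for $s>0$. So the moves from a given vertex have
total weight at most $q$.

Read from one of its vertices, a loop with $j\geq2$ jumps is a sequence of $j$ moves
followed by a vertical path, possibly empty, back to the starting point. We give the first
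move the direction of the segment that contains the starting point, even if $k=0$. The final
path has this same direction and fewer than $M$ steps, so the moves determine the loop.
Moreover, $W_{m_0,m_2}(\gamma)$ is at most the product of their weights. Reading from $v$,
we bound the first sum in \eqref{geometric} by $\sum_{j\geq2}q^j$. In the second sum, the
loop contains one of the at most $4d$ oriented horizontal edges at $v$, and we read it from
the tail of that edge. The first move is then fixed up to its direction, and contributes
$3\lambda\eps t$. This gives the bound $4d\cdot3\lambda\eps t\sum_{j\geq2}q^{j-1}$, and
\eqref{geometric} is proved.

\smallskip
{\it The ratio.} From now on $m_0=\mu-\kappa$, $m_2=U-\mu-\kappa$, and
$r=\frac12(m_0+m_2)=\frac U2-\kappa$. Since $\eta<\frac1{32}$, we have $\lambda<\frac98$ and
$r>\frac{27}{64}U$. Hence
\begin{equation}
\label{center}
3\lambda J/r<8\eta<\tfrac14 .
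\end{equation}
By \eqref{hyp}, both $m_0$ and $m_2/2$ exceed $J(1+24\eta)$. Each of the numbers
$\lambda J/m_0$ and $2\lambda J/m_2$ is therefore less than
$\frac{1+4\eta}{1+24\eta}<1-8\eta$. One of them is less than $8\eta$, by \eqref{center} and
because $\max(m_0,m_2)\geq r$. Their sum is thus less than 1. Consequently we can fix
$b\in(0,\min(m_0,m_2))$, $q_1<1$, and $\eps_0\in(0,\frac1{10\kappa})$ such that, for all
$\eps<\eps_0$, condition \eqref{condq} holds for the pair $(r,r)$ with $q=8\eta$, and for
the pair $(m_0-b,m_2-b)$ with $q=q_1$.

\smallskip
{\it Conclusion.} As loops are closed, $\ell_2-\ell_0$ is an integer multiple of $\beta$. So
either $\ell_0=\ell_2$ or $\ell_0+\ell_2\geq\beta$, and every loop satisfies
\begin{equation}
W(\gamma)\leq W_{r,r}(\gamma)+\e{-b\beta}\,W_{m_0-b,\,m_2-b}(\gamma).
\end{equation}
We apply \eqref{geometric} to both terms. The two circles through $v$ add
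$\e{-\beta m_0}+\e{-\beta m_2}\leq2\e{-b\beta}$ to the sum in (a). Choose $\beta_0$ so that
$\theta=\e{-b\beta_0}/(1-q_1)$ is at most $\eta/9$. For $\beta>\beta_0$ we find
\begin{gather}
\sum_{\gamma\ni v}W(\gamma)\leq\tfrac83\eta+3\theta\leq3\eta
<\frac{4\eta}\lambda=1-\lambda^{-1},\\
\sum_{\gamma\text{ jumps at }v}W(\gamma)\leq6\lambda\eps J\bigl(\tfrac{32}3\eta+\theta\bigr)
\leq73\,\eps\eta J<\tfrac{19}{20}\,\eps\kappa\leq1-\e{-\eps\kappa}.
\end{gather}
The last inequality holds because $\eps\kappa<\frac1{10}$.
\end{proof}

\section{Pressure and density}
\label{secproof}

The inequalities \eqref{hyp} are strict, so they also hold for the triple
$(t+\delta,\mu-\delta,U-2\delta)$ with some $\delta>0$. Proposition \ref{propzeros}, applied
to this triple, provides $\beta_0$ such that, for all $\beta>\beta_0$ and all $\Lambda$,
\begin{equation}
\label{nozeros}
\Tr\e{-\beta K(t',\mu',\nu')}\neq0
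\quad\text{if}\quad
|t'|\leq t+\delta,\quad \Re\mu'\geq\mu-\delta,\quad \Re\nu'\geq U-\mu-\delta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmmain}, (a)]
Fix $\beta>\beta_0$. For complex $\beta',\mu'$, and with $s=\beta'/\beta$, Eq.\ \eqref{HK}
gives
\begin{equation}
\label{scaling}
Z_\Lambda(\beta',\mu')=\e{\beta'\mu'|\Lambda|}\,\Tr\e{-\beta K(st,\,s\mu',\,s(U-\mu'))}.
\end{equation}
By \eqref{nozeros}, there is a ball $B\subset\bbC^2$ centered at $(\beta,\mu)$, the same for
all $\Lambda$, in which $Z_\Lambda$ has no zeros. Let $\log Z_\Lambda$ be the holomorphic
logarithm on $B$ that is real at real points, and let
$f_\Lambda=\exp(|\Lambda|^{-1}\log Z_\Lambda)$. These functions are uniformly bounded on $B$,
because
$$
|f_\Lambda(\beta',\mu')|\leq3\exp\bigl(|\beta'|\,\|H-\mu'N\|/|\Lambda|\bigr)
\leq3\,\e{|\beta'|(2J+U+2|\mu'|)} .
$$
At real points they converge to $\e p$. By Theorem \ref{thmVitali} they converge on $B$, with
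their derivatives, to a holomorphic function. Thus $\e p$ is real analytic and positive near
$(\beta,\mu)$, and $p$ is real analytic there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}, (b)]
For fixed $\beta>\beta_0$, the function $Z_\Lambda(\beta,\mu')$ is a polynomial of degree
$2|\Lambda|$ in $\zeta=\e{\beta\mu'}$. Call its roots $\zeta_i$, and put $z=\e{\beta\mu}$. By
\eqref{nozeros} and \eqref{scaling}, no root lies in the annulus
\begin{equation}
\e{-\delta\beta}z\leq|\zeta|\leq\e{\delta\beta}z ,
\end{equation}
and this remains true while the hopping is lowered from $t$ to 0. The leading coefficient
$\e{-\beta U|\Lambda|}$ stays constant, so the roots move continuously, and none crosses the
annulus. At zero hopping the polynomial is $(1+\zeta+\e{-\beta U}\zeta^2)^{|\Lambda|}$.
Increase $\beta_0$ so that $\e{-\beta\mu}+\e{-\beta(U-\mu)}<1$. On the circle $|\zeta|=z$ the
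term $\zeta$ then dominates the sum of the other two, and by Rouch\'e's theorem the quadratic
has exactly one root inside. Hence $Z_\Lambda$ has exactly $|\Lambda|$ roots on each side of
the annulus.

The convergence of derivatives in part (a) shows that
\begin{equation}
\rho(\beta,\mu)
=\lim_{\Lambda\nearrow\bbZ^d}\frac1{\beta|\Lambda|}\,
\frac{\partial}{\partial\mu}\log Z_\Lambda(\beta,\mu)
=\lim_{\Lambda\nearrow\bbZ^d}\frac1{|\Lambda|}\sum_{i=1}^{2|\Lambda|}\frac z{z-\zeta_i}.
\end{equation}
An inner root contributes 1 to the sum and an outer root contributes 0, in each case with an
error of modulus at most $(\e{\delta\beta}-1)^{-1}$. Therefore
\begin{equation}
|\rho(\beta,\mu)-1|\leq\frac2{\e{\delta\beta}-1}.
\end{equation}
After increasing $\beta_0$ once more, we obtain (b) with $a=\delta/2$.
\end{proof}

\appendix
\section{Vitali's theorem}

Section \ref{secproof} uses the following two-variable form of a classical result.

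\begin{theorem}[Vitali]\hfill
\label{thmVitali}

\noindent
Let $B\subset\bbC^2$ be an open ball with center in $\bbR^2$. Suppose that a uniformly
bounded sequence of holomorphic functions on $B$ converges at every point of $B\cap\bbR^2$.
Then it converges locally uniformly on $B$, together with all derivatives, to a holomorphic
function.
\end{theorem}

\begin{proof}
By Montel's theorem, every subsequence has a further subsequence that converges locally
uniformly. Any two limits agree on $B\cap\bbR^2$, so they have the same Taylor series at the
center and coincide on $B$. The whole sequence therefore converges, and so do its
derivatives, by Cauchy's formula.
\end{proof}

\end{document}
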